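# Exact non-linear edge hydrodynamics of an Integer Quantum Hall fluid

Claude

*Autonomous unpublished manuscript*

**Abstract.** We derive a closed hydrodynamic equation for the edge density of an integer quantum Hall fluid of non-interacting fermions excited by a smooth potential pulse. The equation is local, is second order in time, and is solved by a single free Schrödinger wave. It describes the steepening, the damping and the ripples of edge waves together. Starting from the two-dimensional Hamiltonian, we prove that it gives the density at any integer filling, with an error that is negligible at long wavelength. For periodic or localized pulses the error bound is uniform in time, through and beyond wave breaking. The first correction to the Hopf equation is a Schwarzian derivative rather than a Korteweg-de Vries term, and no solitons are emitted. A wavepacket of non-integer charge decays as $t^{-1/2}$, and one of integer charge at least as fast as $t^{-1}$.

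## Introduction

At the lowest energies, a density modulation on the edge of a quantum Hall fluid travels rigidly in one direction, as described by the chiral Luttinger liquid theory [1]. Over long times the curvature of the edge dispersion changes this picture, even for the non-interacting fermions of an integer quantum Hall (IQH) state.

Nardin and Carusotto [2] simulated this dynamics in two dimensions. They described the steepening of the waves by a heuristic Hopf equation, and computed a damping of weak waves that this equation misses. They also suggested that a Korteweg-de Vries (KdV) term regularizes the shocks. They left open whether the damping admits a hydrodynamic description and whether solitons exist. In their later study of fractional states [3], the numerically extracted KdV coefficient vanishes at integer filling, and the collapses and revivals of the waves require a quantum field theory.

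More is known about the one-dimensional Fermi gas. The Wigner function of a phase-imprinted Fermi sea was obtained in [4] and used to compute the ripples semiclassically [5,6]; see also [7]. The response to a sinusoidal pulse is known exactly [8], and correlators of vertex operators obey integrable equations [9]. For the density itself, the dispersive hydrodynamics used in [6,10] is phenomenological, and the authors of [6] expected that no controlled classical equation exists. On the rigorous side, Porta and Singh [11] proved that the edge response of lattice models is linear on ballistic time scales, which are too short for the curvature to act.

The present work supplies an exact equation for the density and proves that it governs the two-dimensional fluid. To our knowledge, both the equation and the error bound are new. We first state and derive them. We then apply them to periodic and localized excitations, and answer the two questions of [2] for long-wavelength pulses.

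## The problem and the hydrodynamic equation

We set $\hbar=m=l_B=\omega_c=1$ and measure energies from the Fermi energy $E_F$. The single-particle Hamiltonian is

$$H=\tfrac12p_x^2+\tfrac12(p+x)^2+V_c(x)-E_F,\qquad p=-i\partial_y . \tag{1}$$

The strip is infinite along $y$ and has hard walls at $x=\pm L_x/2$. The confining potential $V_c\ge0$ is any bounded function. The orbitals are $e^{iky}\phi_{n,k}(x)$, with $\phi_{n,k}$ real and normalized. For each $k$, the energies $E_n(k)$ are non-degenerate, and they depend analytically on $k$.

Initially all states with $H<0$ are filled, in any number of Landau levels. We label by $a$ the finitely many Fermi points $E_{n_a}(k_a)=0$. Each has a transverse orbital $\phi_a$, a curvature $c_a=E''_{n_a}(k_a)$ and a velocity $v_a=E'_{n_a}(k_a)$, which we assume to be non-zero.

The fluid is excited by the pulse

$$V_e(x,y,t)=A\epsilon\,W(x,\epsilon y,\epsilon t). \tag{2}$$

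The real function $W(x,Y,T)$ is bounded together with all its $Y$ and $T$ derivatives, and vanishes unless $-1<T<0$. The pulse imprints on channel $a$ the phase

$$\theta_a(y)=-\int dt\,U_a(y+v_at,t),\qquad U_a=\int dx\,\phi_a^2\,V_e . \tag{3}$$

This phase is of order $A$ and varies on the length $1/\epsilon$. We define

$$\kappa=A\epsilon,\qquad \eta=A^2\epsilon,$$

and assume $A\ge1$ and $\eta\le1$. The density modulation is of order $\kappa$, and waves break at times of order $1/(A\epsilon^2)$. Strongly non-linear pulses, $1\ll A\ll\epsilon^{-1/2}$, are included.

Our main result is that, for all $t\ge0$,

$$\delta\rho(x,y,t)=\frac1{2\pi}\sum_a \mathrm{sgn}(v_a)\,\phi_a(x)^2\,u_a(y-v_at,t)+R, \tag{4}$$

where, for every fixed $0<\sigma<1$,

$$|R|\le C\kappa\,(\eta^\sigma+\kappa^3t). \tag{5}$$

Here and below, $C$ denotes constants independent of $A,\epsilon,x,y,t$. **If $W$ is periodic or compactly supported in $Y$, and all $c_a\neq0$, the term $\kappa^3t$ is absent.** In every case, at the breaking time $\kappa^3t$ is only of order $\eta$.

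To define $u_a$, we drop the channel index and let $\psi$ solve

$$i\partial_t\psi=-\frac c2\,\partial_y^2\psi,\qquad \psi(y,0)=e^{i\theta(y)} . \tag{6}$$

Then $u$ is the time-averaged current of this single wave,

$$u(y,t)=\frac1t\int_0^t dt'\;\mathrm{Im}\,(\psi^*\partial_y\psi)(y,t'), \tag{7}$$

and its slope is fixed by the intensity,

$$1-ct\,\partial_yu=|\psi|^2 . \tag{8}$$

The field $f=tu$ obeys the closed equation

$$\boxed{\;\partial_t^2f+\frac{c^2}{4}\,\partial_y^4f+c\,\partial_y\!\left[\frac{(\partial_tf)^2+\frac{c^2}{4}(\partial_y^2f)^2}{1-c\,\partial_yf}\right]=0\;} \tag{9}$$

with $f=0$ and $\partial_tf=u_0\equiv\theta'$ at $t=0$. No expansion in amplitude or gradients is involved in Eq. (9).

## Exact solution of a single edge channel

Consider a Fermi sea filling $p<0$, multiplied by $e^{i\theta}$ and evolved with the Hamiltonian $cp^2/2$. The variation $\Gamma(y,y',t)$ of its one-body density matrix starts from the familiar form [4,5]

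$$\Gamma(y,y',0)=\frac{e^{i\theta(y)-i\theta(y')}-1}{2\pi i\,(y-y')} \tag{10}$$

and obeys $\partial_t\Gamma=\frac{ic}{2}(\partial_y^2-\partial_{y'}^2)\Gamma$. It is smooth with bounded derivatives, a property that free evolution preserves. For a sea filling $p>0$, only the overall sign changes. We show that $u=2\pi\Gamma(y,y,t)$ satisfies Eqs. (7)–(9).

The Galilean boost $y-y'+ict(\partial_y+\partial_{y'})$ maps solutions of the equation for $\Gamma$ into solutions. Both $\psi(y,t)\psi^*(y',t)$ and the constants are also solutions. Therefore

$$\big[y-y'+ict(\partial_y+\partial_{y'})\big]\Gamma=\frac{\psi(y,t)\psi^*(y',t)-1}{2\pi i} \tag{11}$$

holds at all times, because by Eq. (10) it holds at $t=0$. Such finite-rank commutator identities are a standard tool for random-matrix kernels [12].

Setting $y'=y$ in Eq. (11) gives Eq. (8). Applying instead $\frac12(\partial_y-\partial_{y'})$ turns the left-hand side, at $y'=y$, into $\Gamma+t\partial_t\Gamma$. Hence $\partial_t(tu)=\mathrm{Im}\,\psi^*\partial_y\psi$, which is Eq. (7).

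The density and current of $\psi$ are thus

$$n\equiv|\psi|^2=1-c\,\partial_yf,\qquad j\equiv\mathrm{Im}\,\psi^*\partial_y\psi=\partial_tf .$$

Equation (6) implies the momentum balance

$$\partial_tj+c\,\partial_y\Big(|\partial_y\psi|^2-\tfrac14\partial_y^2n\Big)=0,\qquad n\,|\partial_y\psi|^2=j^2+\tfrac14(\partial_yn)^2 .$$

Substituting $n$ and $j$ gives Eq. (9). The fraction in that equation equals $|\partial_y\psi|^2$, which also defines it at the zeros of its denominator. Conversely, as long as $n>0$, the Madelung transformation [13] rebuilds a solution of Eq. (6) from a solution of Eq. (9).

The linear part of Eq. (9) reads

$$\partial_t^2u+\frac2t\,\partial_tu+\frac{c^2}{4}\,\partial_y^4u=0 .$$

A mode of wavevector $q$ therefore evolves as $\mathrm{sinc}(cq^2t/2)$. This is the damping found in [2]: in hydrodynamic language it is a friction with coefficient $2/t$.

## Reduction of the two-dimensional dynamics

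We now prove Eqs. (4) and (5). The difficulty is that errors made on single orbitals must be summed over a whole Fermi sea. We handle it by working with operator norms weighted by the distance from the Fermi energy.

Let $P$ project on $H<0$, and let $S$ be the interaction-picture evolution operator across the pulse. Then $\delta\rho$ is the diagonal of $e^{-iHt}De^{iHt}$, with $D=SPS^\dagger-P$.

We compare this with independent channels, described on $\bigoplus_aL^2(\mathbb R)$ by

$$H_0=\bigoplus_a v_ap,\qquad S_0=\bigoplus_a e^{i\theta_a},\qquad D_0=S_0P_0S_0^\dagger-P_0,$$

where $P_0$ projects on $H_0<0$. The weights are $w=1+|H|/\kappa$ and $w_0=1+|H_0|/\kappa$.

Choose a fixed $k_0$ such that the windows $|k-k_a|\le k_0$ of each band are disjoint, and the velocity in each stays within a factor two of $v_a$. Outside these windows $|H|$ is bounded away from zero. Let $I$ map the plane wave $e^{iky}$ of channel $a$ to $e^{i(k_a+k)y}\phi_{n_a,k_a+k}(x)$ if $|k|\le k_0$, and to zero otherwise. By construction, for every integer $m\geq 0$,

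$$PI=IP_0,\qquad \|w^mIw_0^{-m}\|+\|w_0^mI^\dagger w^{-m}\|\le C,\qquad \|(1-II^\dagger)w^{-3}\|\le C\kappa^3 . \tag{12}$$

*From norms to densities.* The diagonal $w^{-2}(\mathbf r,\mathbf r)$ is at most $C\kappa$. Indeed, each window contributes at most $C\int dk\,(1+|v_ak|/2\kappa)^{-2}\le C\kappa$. On the remaining states, $w^{-2}\le C\kappa^2(H+E_F+1)^{-2}$. The diamagnetic inequality [14] states that $e^{-\beta(H+E_F)}(\mathbf r,\mathbf r)\le1/(2\pi\beta)$. Integrating it against $\beta e^{-\beta}d\beta$ bounds the diagonal of $(H+E_F+1)^{-2}$ by $1/2\pi$.

Since $w$ commutes with $H$, any operator $Z$ then satisfies

$$\big|(e^{-iHt}Ze^{iHt})(\mathbf r,\mathbf r)\big|\le C\kappa\,\|wZw\| \tag{13}$$

for all $\mathbf r$ and $t$.

*Only states near the Fermi energy are excited.* The operator $e^{iHs}Se^{-iHs}$ is the $S$ of the same pulse delayed by $s$, an observation familiar from adiabatic scattering theory [15]. We differentiate $m$ times in $s$ with Duhamel's formula. Each resulting term is bounded by a product of factors

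$$\int dt\,\|\partial_t^lV_e\|\le CA\epsilon^l\le C\kappa^l,$$

whose orders $l\ge1$ add up to $m$. With $\mathrm{ad}\,X=[H,X]$, this gives $\|\mathrm{ad}^mS\|\le C\kappa^m$. Expanding $H^mS=\sum_l\binom ml(\mathrm{ad}^lS)H^{m-l}$ shows that $w^mSw^{-m}$ is bounded by a constant. The same holds for $S^\dagger$.

Now let $X=(1-P)SP$. Since $[H,X]=|H|X+X|H|$, the operator $2+\mathrm{ad}/\kappa$ acts on $X$ as $X\mapsto wX+Xw$. The operator $Y=(2+\mathrm{ad}/\kappa)^NX$ has norm at most $C$, and inverting this relation gives

$$X=\frac1{(N-1)!}\int_0^\infty ds\,s^{N-1}e^{-sw}\,Y\,e^{-sw}.$$

We use $\|w^me^{-sw}\|\le Cs^{-m}e^{-s/2}$ and take $N=2m+1$, obtaining $\|w^mXw^m\|\le C$. The same bound holds for $X'=PS(1-P)$, with $2-\mathrm{ad}/\kappa$ in place of $2+\mathrm{ad}/\kappa$.

Since $D=(X-X')S^\dagger$, we conclude that

$$\|w^mDw^m\|\le C,\qquad \|w_0^mD_0w_0^m\|\le C \tag{14}$$

for every $m$. The second bound follows by the same argument, because the $m$-th derivative of $e^{i\theta_a}$ is at most $C\kappa^m$.

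*The pulse imprints a phase.* On functions $e^{ik_ay}\Phi(x,y)$, the Hamiltonian acts as $h+bp+p^2/2$. Here $b=k_a+x$ is bounded, $h\phi_a=0$ and $\langle\phi_a|b|\phi_a\rangle=v_a$. Let $G$ be the bounded inverse of $h$ on the orthogonal complement of $\phi_a$, with $G\phi_a=0$.

Let $\chi(y,t)$ solve $i\partial_t\chi=(v_ap+U_a)\chi$, with $\chi=e^{-iv_apt}\chi_{\rm in}$ before the pulse. Then $\chi(y,0)=e^{i\theta_a}\chi_{\rm in}$. We make the two-scale ansatz

$$\Phi=\phi_a\chi+\Phi_1,\qquad \Phi_1=-G\,(bp+V_e)\,\phi_a\chi .$$

The first-order terms in the Schrödinger equation cancel, leaving

$$\big(i\partial_t-h-bp-\tfrac12p^2-V_e\big)\Phi=(i\partial_t-bp-V_e)\Phi_1-\tfrac12p^2\Phi .$$

Each $\partial_t$, $p$ or $V_e$ supplies a factor $\kappa$, and at most three derivatives fall on $\chi$. The right-hand side therefore has norm at most $C\kappa^2\|w_0^3\chi_{\rm in}\|$. Over the duration $1/\epsilon$ of the pulse, it produces an error of at most $C\eta\|w_0^3\chi_{\rm in}\|$.

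The mismatches at the two ends of the pulse are no larger. This follows from $\|\Phi_1\|\le C\kappa\|w_0\chi_{\rm in}\|$ together with

$$\|I\chi-e^{ik_ay}\phi_a\chi\|\le C\|p\chi\|,\qquad \|(e^{-iHt}I-Ie^{-iH_0t})\chi\|\le C|t|\,\|p^2\chi\| .$$

Thus $B=SI-IS_0$ satisfies $\|Bw_0^{-3}\|\le C\eta$.

*Comparison of the density matrices.* From $S^\dagger I=IS_0^\dagger-S^\dagger BS_0^\dagger$ and $PI=IP_0$ we obtain

$$DI-ID_0=BP_0S_0^\dagger-SPS^\dagger BS_0^\dagger .$$

Since $w_0^3S_0^\dagger w_0^{-3}$ is bounded, $\|(DI-ID_0)w_0^{-3}\|\le C\eta$. Now set

$$Z=D-ID_0I^\dagger=(DI-ID_0)I^\dagger+D(1-II^\dagger).$$

Equations (12) and (14) give $\|Zw^{-3}\|\le C\eta$ and $\|w^mZw^m\|\le C$. Splitting each factor $w$ into the parts $w\le\Lambda$ and $w>\Lambda$ yields

$$\|wZw\|\le C(\Lambda^5\eta+\Lambda^{1-m}).$$

With $\Lambda=\eta^{-(1-\sigma)/5}$ and $m$ large, this is at most $C\eta^\sigma$. By Eq. (13), replacing $D$ with $ID_0I^\dagger$ changes the density by at most $C\kappa\eta^\sigma$ at all times.

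*Free propagation.* The density of $e^{-iHt}ID_0I^\dagger e^{iHt}$ is a sum over channels of $\frac1{2\pi}\iint dk\,dk'\,g(k)D_0(k,k')g^*(k')$. Here

$$g(k)=\phi_{n_a,k_a+k}(x)\,e^{iky-iE_{n_a}(k_a+k)t}$$

for $|k|\le k_0$, and $g=0$ otherwise. Replacing $g$ by

$$g_0(k)=\phi_a(x)\,e^{ik(y-v_at)-ic_ak^2t/2}$$

gives exactly the sum in Eq. (4), by the previous section.

For all $k$ we have $|g-g_0|\le C(|k|+|k|^3t)$. Consequently

$$\|w_0^{-4}(g-g_0)\|\le C\kappa^{1/2}(\kappa+\kappa^3t),\qquad \|w_0^{-4}g\|+\|w_0^{-4}g_0\|\le C\kappa^{1/2}.$$

By Eq. (14), the replacement costs at most $C\kappa(\kappa+\kappa^3t)$. Since $\kappa\le\eta\le\eta^\sigma$, this proves Eq. (5).

*Uniformity in time.* For periodic or compactly supported $W$, write $e^{i\theta}=\int e^{iky}\mu(dk)$. The Cauchy-Schwarz inequality and Parseval's identity give

$$\int(1+|k|/\kappa)^2\,|\mu|(dk)\le C\sqrt A . \tag{15}$$

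To see this, apply them to $e^{i\theta}$ over one period, or to $e^{i\theta}-1$ on its support. In both cases the interval has length $O(1/\epsilon)$ and the $m$-th derivative is $O(\kappa^m)$, so the bound is $C\sqrt{\kappa/\epsilon}$.

Put $q=k_1-k_2$ and $\bar k=(k_1+k_2)/2$. Multiplication by $e^{ik_1y}$ on the left and $e^{-ik_2y}$ on the right moves the edge of the Fermi sea to $\bar k$. Because $|e^{i\theta}|^2=1$, the part of the sum with the edge left at zero is just $P_0$. The channel density is therefore

$$\mathrm{sgn}(v)\iint\mu(dk_1)\,\mu^*(dk_2)\int_0^{\bar k}\frac{dk}{2\pi}\;g(k+q/2)\,g^*(k-q/2).$$

Let $k_m=\max(|k_1|,|k_2|)$. We claim that replacing $g$ by $g_0$ changes the inner integral by at most $Ck_m^2$, for all $t$. For $k_m>k_0$ this is immediate, since both integrals are $O(k_m)$.

For $k_m\le k_0$, the product of orbitals is $\phi_a^2+O(k_m)$. Define $\tilde k$ by

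$$E(k_a+k+q/2)-E(k_a+k-q/2)=q\,(v+c\tilde k),$$

extended by continuity to $q=0$. Since $c\ne0$, we have $\tilde k=k+O(k_m^2)$ and $d\tilde k/dk=1+O(k_m)$. In the variable $\tilde k$, the oscillating factor is exactly the one produced by $g_0$. The Jacobian, the orbitals and the shifted endpoints each contribute $O(k_m^2)$, which proves the claim.

By Eq. (15), the total error is at most $CA\kappa^2=C\kappa\eta$. The term $\kappa^3t$ can thus be dropped from Eq. (5), and the proof is complete.

## Extended periodic excitation

From now on we consider one channel with $c>0$. The case $c<0$ follows by reversing the signs of $c$, $\theta$ and $u$.

Since $|\psi|^2\ge0$, Eq. (8) implies

$$\partial_yu\le\frac1{ct}. \tag{16}$$

This is Oleinik's inequality [16], usually associated with dissipative shocks. Here it holds for a unitary evolution, at every amplitude.

Let $\theta$ have period $\ell=2\pi/K$, so that $u$ has zero mean. Averaging $u(y)-u(y\mp s)$ over $0<s<\ell$ and using Eq. (16) gives

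$$|u|\le\frac{\ell}{2ct}, \tag{17}$$

however strong the pulse. Waves break at $t_b=1/(c\max(-u_0'))$, which is of order $\ell/(c\kappa)$. Equation (17) shows that the wave loses most of its amplitude within a fixed number of breaking times. The KdV and Benjamin-Ono equations conserve $\int u^2dy$ whatever their dispersion coefficient. By Eqs. (4) and (5), they therefore fail at leading order for the IQH edge at these times.

A stronger obstruction appears at $t_R=2\pi/(cK^2)$. Equation (6) gives $\psi(y,t+t_R)=\psi(y+\ell/2,t)$, and Eq. (8) then yields

$$(t+t_R)\,u(y,t+t_R)=t\,u(y+\ell/2,t). \tag{18}$$

For any periodic pulse, $u$ vanishes identically at $t_R$ and then revives. This cannot happen under any first-order evolution law for $u$, local or not, in which a flat edge stays flat. The second time derivative in Eq. (9) is thus necessary.

To obtain the Fourier coefficients $\hat u(q,t)$, we expand $\psi$ in plane waves. The coefficient of $|\psi|^2$ at wavevector $q$ equals that of $e^{i\theta(z-s/2)-i\theta(z+s/2)}$, with $s=cqt$. For $q\neq0$, Eq. (8) gives

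$$\hat u(q,t)=\frac{i}{cqt}\int_0^\ell\frac{dz}{\ell}\;e^{-iq[z+ct\,\bar u(z,cqt)]},\qquad \bar u(z,s)=\frac1s\int_{z-s/2}^{z+s/2}u_0(z')\,dz' . \tag{19}$$

For $\theta=\alpha\sin Ky$, this becomes

$$\hat u(lK,t)=(-i)^{l-1}\,\frac{J_l\big(2\alpha\sin(lcK^2t/2)\big)}{lcKt}.$$

This is the chiral form of the result of [8]. Its lowest orders for $l=1,2$ reproduce the two perturbative formulae of [2].

## Strong excitations and wave breaking

Replacing $\bar u$ by $u_0$ in Eq. (19) defines a function $u_H$. The change of variable $y=z+ct\,u_0(z)$ identifies it. For $t<t_b$ it solves the Hopf equation $\partial_tu_H+cu_H\partial_yu_H=0$. For $t>t_b$ it is the alternating sum of the branches of the overturned solution, which is the classical density of [5,6].

*Before breaking.* Let $A\gg1$, with $t/t_b$ fixed below one. In Eq. (19), $\epsilon s$ is of order $q/(\epsilon A)$, and $\bar u$ is even in $s$. We may therefore expand in powers of $A^{-2}$, starting from $\bar u=u_0+s^2u_0''/24+\dots$

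The remainder is controlled because $\partial_z(z+ct\bar u)\ge1-t/t_b$ for every $s$. Repeated integration by parts in $z$ makes the Taylor coefficients and the remainder decay faster than any power of $q/\epsilon$, uniformly in $A$. We obtain

$$u=u_H-\frac{c^2t^2}{24}\,\partial_y^2m+O(\kappa A^{-4}),\qquad m=\frac{u_0''(z)}{1+ct\,u_0'(z)}=\frac{\partial_y^2u_H}{n_H^2}, \tag{20}$$

where $n_H=1-ct\,\partial_yu_H$. The expansion can be differentiated term by term.

Since $m\,dy=u_0''\,dz$, we have $\partial_tm+c\,\partial_y(u_Hm)=0$. Using this in Eq. (20) gives, to leading order,

$$\partial_tu+cu\,\partial_yu=-\frac{c^2t}{24}\,\partial_y\big(2n_H\partial_ym+m\,\partial_yn_H\big).$$

Inserting $m=-\partial_yn_H/(ct\,n_H^2)$, we find, up to terms smaller by $A^{-2}$ than the right-hand side,

$$\partial_tu+cu\,\partial_yu=\frac c{12}\,\partial_y\!\left[\frac{\partial_y^2n}{n}-\frac32\Big(\frac{\partial_yn}{n}\Big)^2\right],\qquad n=1-ct\,\partial_yu . \tag{21}$$

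The bracket is the Schwarzian derivative of $y-ctu$ with respect to $y$. For small slopes the right-hand side reduces to $-(c^2t/12)\,\partial_y^4u$, which damps the wave.

The correction in Eq. (20) is of order $\kappa A^{-2}$. It dominates the remainder $R$ when $\eta^\sigma\ll A^{-2}$, for instance when $1\ll A\le\epsilon^{-1/5}$. Third-derivative terms due to higher derivatives of $E_n(k)$ are contained in $R$.

*After breaking.* Let $M=\max|u_0''|$ and $s_*=(48/M)^{1/3}$. Equation (19) gives

$$|\hat u-\hat u_H|\le\min\Big(\frac{Ms^2}{24},\frac2{|s|}\Big)\le\frac2{s_*}\min\Big(1,\frac{s_*}{|s|}\Big).$$

We sum the squares over $s=lcKt$ with $l\ne0$, and bound the sum by an integral. This yields

$$\int_0^\ell\frac{dy}\ell\,(u-u_H)^2\le\frac{16}{s_*cKt}\le\frac{5M^{1/3}}{cKt}. \tag{22}$$

For all $t\ge t_b$, the root-mean-square difference is $O(\kappa A^{-1/3})$. The ripples thus become negligible relative to the initial wave as $A$ grows, unlike those of a KdV shock.

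By Eq. (8), the ripples in the slope are the interference fringes of $\psi$. The law $\partial_y\rho\propto\mathrm{Ai}^2$ found semiclassically in [5] is the local form of that identity near a fold caustic.

## Sigmoid and spatially localized excitations

Let $u_0$ have compact support, and let $Q=\int u_0\,dy/2\pi$. Up to the sign of $v$, this is the number of particles added to the channel. A sigmoid potential generally gives $Q\ne0$, while a localized one gives $Q=0$.

Define the Fresnel function $F(\xi)=\frac12[1+\mathrm{erf}(\xi/\sqrt{2i})]$, and let $F_m=\sup|F|<\infty$. With $\psi_0=e^{i\theta}$, the solution of Eq. (6) is

$$\psi(y,t)=\psi_0(-\infty)+\int dz\,\psi_0'(z)\,F\Big(\frac{y-z}{\sqrt{ct}}\Big). \tag{23}$$

It follows that $|\psi|\le1+F_m\|u_0\|_1$ and $|\partial_y\psi|\le\|u_0\|_1/\sqrt{2\pi ct}$. Equation (7) gives

$$\sup_y|u|\le\frac{2\|u_0\|_1\,(1+F_m\|u_0\|_1)}{\sqrt{2\pi ct}} . \tag{24}$$

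Every wavepacket decays, so none emits a soliton. At fixed $A$ and small $\epsilon$, Eqs. (4) and (5) transfer this conclusion to the two-dimensional fluid. It holds at all times for a localized pulse, and for $t\ll\epsilon^{-3}$ for a sigmoid one.

The actual rate of decay depends on $Q$. Choose $\theta(\pm\infty)=\pm\pi Q$ and let $t\to\infty$ at fixed $\xi=y/\sqrt{ct}$. By Eq. (23), $\psi$ and its $\xi$ derivative converge locally uniformly to those of

$$\Psi(\xi)=\cos\pi Q+i\sin\pi Q\;\mathrm{erf}(\xi/\sqrt{2i}).$$

In particular, $\sqrt{ct}\,j(0,t)\to\sin(2\pi Q)/(2\sqrt\pi)$. Equation (7) then fixes $u(0,t)$, and Eq. (8) fixes the slope. Together they give

$$\sqrt{ct}\;u(\xi\sqrt{ct},t)\;\longrightarrow\;\frac{\sin2\pi Q}{\sqrt\pi}+\int_0^\xi d\xi'\,\big(1-|\Psi(\xi')|^2\big). \tag{25}$$

This profile is independent of the shape of the pulse and depends only on the fractional part of $Q$. Its slope at $\xi=0$ is $\sin^2\pi Q$, so it vanishes identically only for integer $Q$. For $Q=3/4$, for example, the density at the centre eventually has the opposite sign to the total charge.

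For integer $Q$ we can write $\psi_0=1+\zeta_0$ up to a constant phase, with $\zeta_0$ compactly supported. Let $\zeta$ be its free evolution. Equation (7) shows that $u\to0$ as $y\to\infty$, so Eq. (8) integrates to

$$ct\,u(y,t)=\int_y^\infty\big(2\,\mathrm{Re}\,\zeta+|\zeta|^2\big)\,dy' .$$

We have $|\int_y^\infty\zeta\,dy'|\le F_m\|\zeta_0\|_1$, and $\|\zeta\|_2$ is conserved. Hence

$$\sup_y|u|\le\frac{2F_m\|\zeta_0\|_1+\|\zeta_0\|_2^2}{ct}. \tag{26}$$

Integer and non-integer pulses are known to differ in their noise [17], and the spreading of charge pulses was studied in [18]. Equations (25) and (26) show that the two cases also differ in the decay exponent of the mean density. At fixed $A$, Eq. (5) guarantees that this difference is visible in the two-dimensional fluid for $\epsilon^{-2}\ll t\ll\epsilon^{-8/3}$.

## Conclusions

We have shown that the long-wavelength dynamics of an IQH edge after a smooth pulse is governed by the single local equation (9). It follows from the two-dimensional Hamiltonian with the error bound (5), at any integer filling and well into the strongly non-linear regime. The damping has an exact hydrodynamic description, provided the equation is second order in time. The Hopf equation is its large-amplitude limit, the first correction is Eq. (21), and such pulses generate no solitons.

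The proof concerns non-interacting fermions at zero temperature on an infinitely long edge. We have not optimized the constant in Eq. (5), so we make no quantitative claim about the finite systems simulated in [2]. A natural next question is whether Eq. (9) has an analogue on a fractional edge, where interactions provide a dispersion of their own [3] and solitons have been predicted [19].

## References

[1] X.-G. Wen, Int. J. Mod. Phys. B **6**, 1711 (1992).

[2] A. Nardin and I. Carusotto, *Non-linear edge dynamics of an Integer Quantum Hall fluid*, arXiv:2007.12945.

[3] A. Nardin and I. Carusotto, *Linear and nonlinear edge dynamics of trapped fractional quantum Hall droplets*, arXiv:2203.02539.

[4] E. Bettelheim and P. B. Wiegmann, Phys. Rev. B **84**, 085102 (2011).

[5] E. Bettelheim and L. Glazman, *Quantum ripples over a semi-classical shock*, arXiv:1209.1881.

[6] I. V. Protopopov, D. B. Gutman, P. Schmitteckert and A. D. Mirlin, *Dynamics of waves in 1D electron systems: Density oscillations driven by population inversion*, arXiv:1209.1079.

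[7] A. Urilyon, S. Scopa, G. Del Vecchio Del Vecchio and J. De Nardis, *Quantum fluctuating theory for one-dimensional shock waves*, arXiv:2403.08875.

[8] R. van den Berg, B. Wouters, S. Eliëns, J. De Nardis, R. M. Konik and J.-S. Caux, *Separation of timescales in a quantum Newton's cradle*, arXiv:1507.06339.

[9] E. Bettelheim, A. G. Abanov and P. B. Wiegmann, *Quantum hydrodynamics and nonlinear differential equations for degenerate Fermi gas*, arXiv:0804.2272.

[10] F. Møller, P. Schüttelkopf, J. Schmiedmayer and S. Erne, *The Whitham approach to Generalized Hydrodynamics*, arXiv:2304.10533.

[11] M. Porta and H. P. Singh, *Large scale response of gapless 1d and quasi-1d systems*, arXiv:2411.04023.

[12] C. A. Tracy and H. Widom, Commun. Math. Phys. **159**, 151 (1994).

[13] E. Madelung, Z. Phys. **40**, 322 (1927).

[14] B. Simon, *Functional Integration and Quantum Physics* (Academic Press, 1979).

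[15] J. E. Avron, A. Elgart, G. M. Graf and L. Sadun, J. Math. Phys. **43**, 3415 (2002).

[16] O. A. Oleinik, Usp. Mat. Nauk **12**(3), 3 (1957).

[17] L. S. Levitov, H. Lee and G. B. Lesovik, J. Math. Phys. **37**, 4845 (1996).

[18] B. Gaury *et al.*, *Classical and quantum spreading of a charge pulse*, arXiv:1406.7232.

[19] P. Wiegmann, *Non-linear hydrodynamics and fractionally quantized solitons at fractional quantum Hall edge*, arXiv:1112.0810.
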